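# The price of myopia in Bayesian adaptive estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how much can be lost by choosing each trial to maximize the expected information gain per unit of expected cost, instead of planning ahead. Let $T(u)$ be the least cost at which any strategy produces a 50% confidence set of prior probability $e^{-u}$. We show that, for an arbitrary prior and arbitrary likelihoods, the myopic strategy gains nearly $u$ nats at a cost of order $\int_0^uT$. This integral cannot be improved for any growth rate of $T$ that is at least linear. We then consider finite-dimensional models, regular or not, in which some strategy attains the rate allowed by the information bound. There the myopic strategy stays within a bounded number of nats of the optimum, and its posterior contracts at the optimal rate with no logarithmic loss. In particular, it attains the Heisenberg rate in quantum phase estimation. Finally, in smooth models the gap in expected information between the myopic and the optimal strategy tends to zero, which answers a question of Kujala.

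## 1. Introduction

In Bayesian adaptive estimation (Lindley [21], MacKay [22]), an unknown parameter $\Theta$ is probed by a sequence of trials. Each trial has a placement $x$, chosen in the light of the earlier results, and an outcome $Y_x$. The goal is to gain as much information about $\Theta$ as the budget allows. The optimal strategy solves a dynamic program that is rarely tractable, and much effort goes into approximating it (see, e.g., Foster et al. [10]). The usual substitute is the *myopic* strategy, which maximizes the expected gain of the next trial, divided by its expected cost if costs vary (Kujala [18]). We ask how much this substitution loses.

Previous work is mainly of two kinds. The first is asymptotic and needs a smooth model. Building on Paninski [24], Kujala [19] proved that the myopic strategy is almost surely asymptotically D-optimal near the true parameter value. Li and Zhao [20] proved asymptotic optimality for related rules based on Fisher information. Kujala also found the asymptotic posterior entropy, but left open whether it is optimal among all strategies, although entropy is the utility being optimized.

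The second kind is nonasymptotic and needs a finite parameter space. Dasgupta [7] treated noiseless trials. For noisy trials, Chen et al. [4] showed that the myopic strategy nearly matches the optimum if it is given more trials. The required factor is the logarithm of the number of parameter values divided by a separability constant of the noise, so the bound is vacuous for a continuous parameter. Sharper results are known for special models, such as twenty questions with noise [16] and Gaussian linear regression with a variance criterion [23].

Write $G(b)$ for the expected information gained by the myopic strategy at cost $b$, and $V(b)$ for the supremum over all strategies. We obtain three results.

1. **Arbitrary models.** Let $T(u)$ be the least cost of a 50% confidence set of prior probability $e^{-u}$. Under a mild growth condition, the myopic strategy gains $u-5$ nats at a cost of order
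$$S(u)=\int_0^uT(v)\,dv .$$
Without that condition, it gains any fixed fraction of this amount at such a cost. No smoothness, finiteness or noise condition is needed. For every growth rate of $T$ that is at least linear, there is a model in which the integral is necessary.

2. **Finite-dimensional models.** When estimation errors decay like a power of the cost, $T$ is exponential and $S$ has the same order as $T$. If some strategy attains the rate allowed by the information bound, then $V(b)-G(b)=O(1)$ and the myopic posterior contracts at that rate. The same myopic data are then optimal up to a constant factor in cost, and an arbitrarily small error, for all bounded loss functions.

3. **Smooth models.** Here $V(b)-G(b)\to0$, and we identify both quantities up to $o(1)$.

Section 2 bounds the speed at which any strategy can move the posterior. The three results are proved in Sections 3, 4 and 5. Section 6 gives examples, and Section 7 discusses the scope of the results.

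### 1.1. Preliminaries

All spaces are standard Borel, and the prior of $\Theta$ is $\mu$. The outcome at placement $x\in\mathsf X$ has a jointly measurable density $p_x(y\mid\theta)$ with respect to a $\sigma$-finite measure $dy$. Placements may be repeated, and outcomes are independent given $\Theta$. A trial has a nonnegative cost, which is part of its outcome and has conditional mean $c(x,\theta)$. Our only standing assumption is that, for some $c_0>0$ and $\kappa\ge1$,
$$c_0\le c(x,\theta)\le\kappa\,c(x,\theta')<\infty\qquad\text{for all }x,\theta,\theta'. \tag{1.1}$$
Costs that depend only on the placement have $\kappa=1$, even if they are unbounded.

A *strategy* chooses placements and a stopping time adaptively, possibly using an independent random seed. Its *record* $Z$ consists of the seed, the placements and the outcomes. It has *budget* $b$ if its expected total cost is at most $b$ given every $\theta$. Its *mean cost* is the expected total cost averaged over the prior. We let $V(b)$ be the supremum of $\mathrm I(\Theta;Z)$ over all strategies of mean cost at most $b$.

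Here $\mathrm I$ is mutual information and $\mathrm H$ is entropy or differential entropy, in nats. Conditional versions include the expectation over the condition. When $\Theta\sim\nu$, we write $\nu_Z$ for the posterior given $Z$, $\mathrm I_\nu(x)$ for $\mathrm I(\Theta;Y_x)$, and $c_\nu(x)$ for $\int c(x,\theta)\,d\nu$. The best one-step rate is
$$\rho(\nu)=\sup_{x\in\mathsf X}\frac{\mathrm I_\nu(x)}{c_\nu(x)} .$$
Expectations of $\rho$ may be read as outer expectations.

Let $\mu_t$ be the posterior after $t$ trials, and fix $\gamma\in(0,1]$. We call a sequence of placements *myopic* if
$$r_t:=\frac{\mathrm I_{\mu_t}(X_{t+1})}{c_{\mu_t}(X_{t+1})}\ge\gamma\rho(\mu_t)\qquad\text{for all }t\ge0 .$$
Exact maximization is the case $\gamma=1$.

To stop at cost $b$, put $b_t=\sum_{s<t}c_{\mu_s}(X_{s+1})$ and $N(b)=\max\{t:b_t\le b\}$. This is a bounded stopping time. Let $D_b$ be the record of the first $N(b)$ trials. We make one more trial with probability $(b-b_{N(b)})/(b_{N(b)+1}-b_{N(b)})$, so that the mean cost is exactly $b$, and let $G(b)$ be the resulting mutual information. For unit costs and integer $b$, this is the information in the first $b$ trials. With $g(s)=\mathrm E\,r_{N(s)}$, the chain rule and the definitions give
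$$G(b)=\int_0^bg(s)\,ds,\qquad \mathrm I(\Theta;D_b)\le G(b)\le V(b),\qquad \mathrm E\rho(\mu_{D_b})\le\frac{g(b)}\gamma . \tag{1.2}$$

The Hellinger distance is defined by $h^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. It satisfies $h^2\le D_{\mathrm{KL}}$ and $|P(A)-Q(A)|\le h$. The triangle inequality in $L^2$ gives
$$\Big(\int\varphi\,dP\Big)^{1/2}\le\Big(\int\varphi\,dQ\Big)^{1/2}+h(P,Q)\qquad\text{for }0\le\varphi\le1. \tag{1.3}$$
In particular, $P(A)\le2Q(A)+2h^2(P,Q)$.

## 2. Movement of the posterior

A strategy of cost $k$ can gain much more information than $k\rho(\nu)$, because early results can make later trials more informative. We show that it cannot move the posterior by more than a constant times $k\rho(\nu)$ in squared Hellinger distance.

For $w,a\ge0$, let $\psi(w,a)=(w-a)^2/(w+a)$, with $\psi(0,0)=0$. This function is convex and homogeneous of degree one.

**Lemma 2.1.** *For probability densities $p,q$ and numbers $w,a\ge0$,*
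$$\int\psi(wp,aq)\,dy\le\psi(w,a)+4a\,h^2(p,q).$$

*Proof.* The case $wa=0$ is trivial. Otherwise write $\psi(w,a)=w+a-4m(w,a)$, where $m(w,a)=wa/(w+a)\le a$, and put $\beta=w/(w+a)$. Where $p+q>0$,
$$\frac{m(wp,aq)}{m(w,a)}=\frac{pq}{\beta p+(1-\beta)q}=(1-\beta)p+\beta q-\frac{\beta(1-\beta)(p-q)^2}{\beta p+(1-\beta)q}.$$
By the Cauchy–Schwarz inequality, $\beta(1-\beta)(\sqrt p+\sqrt q)^2\le\beta p+(1-\beta)q$. The last fraction is therefore at most $(\sqrt p-\sqrt q)^2$. Integration gives $\int m(wp,aq)\,dy\ge m(w,a)(1-h^2(p,q))$, and the statement follows. ∎

**Lemma 2.2.** *Suppose that $\Theta\sim\nu$ and $\rho(\nu)<\infty$. If $Z$ is the record of a strategy with mean cost $k<\infty$ under $\nu$, then*
$$\mathrm E\,h^2(\nu_Z,\nu)\le24\,\kappa\,\rho(\nu)\,k .$$

*Proof.* For nonnegative $w\in L^1(\nu)$, define
$$\Psi(w)=\inf_{a\ge0}\int\psi(w(\theta),a)\,d\nu(\theta).$$
Then $\Psi$ is homogeneous of degree one and $\Psi(1)=0$. Let $f$ be a probability density with respect to $\nu$. As $\psi(w,a)\ge(\sqrt w-\sqrt a)^2$,
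$$\Psi(f)\ge1-\Big(\int\sqrt f\,d\nu\Big)^2\ge1-\int\sqrt f\,d\nu=\tfrac12h^2(f\nu,\nu). \tag{2.1}$$
The infimum defining $\Psi(f)$ may be restricted to $a\le3$. Indeed, $a=0$ gives the value $1$, while for $a>3$ Jensen's inequality gives a value of at least $\psi(1,a)>1$.

Suppose that the current posterior is $f\nu$ and that the next placement is $x$. Let $f'\nu$ be the updated posterior. Let $q=\int p_x(\cdot\mid\theta)\,d\nu$ be the predictive density under the *initial* distribution $\nu$. By homogeneity and Lemma 2.1, for every $a\le3$,
$$\begin{aligned}
\mathrm E[\Psi(f')\mid\text{past}]&=\int\Psi\big(f\,p_x(y\mid\cdot)\big)\,dy\\
&\le\iint\psi\big(f(\theta)p_x(y\mid\theta),\,aq(y)\big)\,dy\,d\nu\\
&\le\int\psi(f,a)\,d\nu+12\int h^2\big(p_x(\cdot\mid\theta),q\big)\,d\nu .
\end{aligned}$$
The last integral is at most $\mathrm I_\nu(x)\le\rho(\nu)c_\nu(x)\le\kappa\rho(\nu)c_{f\nu}(x)$, by (1.1). Taking the infimum over $a$, we see that each trial raises $\Psi$ in conditional expectation by at most $12\kappa\rho(\nu)$ times its conditional expected cost.

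The strategy stops almost surely, since $c_0>0$. Summation and Fatou's lemma give $\mathrm E\Psi(d\nu_Z/d\nu)\le12\kappa\rho(\nu)k$. Now apply (2.1). ∎

**Remark 2.1.** For a fixed number of trials of unit cost, a bound of this kind also follows from the subadditivity of squared Hellinger distance (Jayram [15]; see [11, Lemma D.2]). Comparing an adaptive experiment with a fixed reference model is the idea behind the lower bounds of Foster et al. [12] and Chen et al. [3]. Minimizing over $a$ at each step is what lets us handle stopping times and charge the actual mean cost.

## 3. Arbitrary models

In this section, nothing is assumed beyond Section 1.1.

### 3.1. The integral law

**Definition 3.1.** Let $T(u)$ be the infimum of the budgets of strategies that output a set $A_Z$, jointly measurable in the parameter and the record, such that
$$\mu(A_Z)\le e^{-u}\qquad\text{and}\qquad\mathsf P\{\theta\in A_Z\mid\Theta=\theta\}\ge\tfrac12\quad\text{for all }\theta .$$
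Thus $T$ is nondecreasing, possibly infinite, and zero for $u\le0$. Put $S(u)=\int_0^uT(v)\,dv$.

**Remark 3.1.** Any estimator with a uniform error guarantee bounds $T$, by taking a ball around the estimate. So does any strategy that gains $u$ nats with even odds, in the sense that $\log(d\mu_Z/d\mu)(\theta)\ge u$ with probability at least $1/2$ under each $\theta$. In that case take $A_Z=\{d\mu_Z/d\mu\ge e^u\}$.

The next lemma says that if no single further trial is worth much, then the data already contain much information.

**Lemma 3.1.** *Let $D$ be the record of any strategy, and suppose that $\mathrm E\rho(\mu_D)\le\bar\rho<\infty$. Then, whenever $S(u)<\infty$,*
$$\mathrm I(\Theta;D)\ge u-5-192\,\kappa\,\bar\rho\,S(u).$$

*Proof.* Put $\nu=\mu_D$ and $\ell=\log(d\nu/d\mu)(\Theta)$, so that $\mathrm E\ell=\mathrm I(\Theta;D)$. We first show that, for $v<u$ and $s>0$,
$$\mathsf P\{\ell\le v-s\}\le4e^{-s}+96\,\kappa\bar\rho\,T(v). \tag{3.1}$$

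Take $k>T(v)$ and a strategy with budget $k$ as in Definition 3.1, at level $v$. Run it independently of $D$ given $\Theta$, and call its record $Z$. Consider the random set
$$A'=A_Z\cap\{d\nu/d\mu\le e^{v-s}\}.$$
The event $\{\ell\le v-s\}$ depends only on $(\Theta,D)$. The coverage property therefore gives
$$\mathsf P\{\Theta\in A'\}\ge\tfrac12\mathsf P\{\ell\le v-s\}.$$
On the other hand, $\nu(A')\le e^{v-s}\mu(A_Z)\le e^{-s}$. Given $D$, the second run is a strategy of mean cost at most $k$ for the prior $\nu$. By (1.3) and Lemma 2.2,
$$\mathsf P\{\Theta\in A'\}=\mathrm E\,\nu_Z(A')\le2e^{-s}+2\,\mathrm E\,h^2(\nu_Z,\nu)\le2e^{-s}+48\,\kappa\bar\rho k .$$
Letting $k\downarrow T(v)$ proves (3.1).

Now use (3.1) with $v=u-z/2$ and $s=z/2$, and integrate over $z>0$:
$$\mathrm E(u-\ell)_+=\int_0^\infty\mathsf P\{\ell\le u-z\}\,dz\le\int_0^\infty\min\{1,4e^{-z/2}\}\,dz+192\,\kappa\bar\rho\,S(u).$$
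The last integral equals $2+2\log4<5$. ∎

**Theorem 3.1 (Integral law).** *Put $\Gamma=192\kappa/\gamma$. In every model, every myopic strategy satisfies the following for all $u>0$.*

1. *If $0<\varepsilon<1$ and $b>\Gamma S(u)\log(1/\varepsilon)$, then $G(b)\ge(1-\varepsilon)(u-5)$.*
2. *If $\bar S\ge S$ is finite, strictly increasing and log-concave on $(0,\infty)$, then*
$$G\big(e\Gamma\bar S(u)\big)\ge u-5 .$$

*In particular, if $T(u)\le Ae^{u/\lambda}$ for all $u>0$, where $A,\lambda>0$, then*
$$G(b)\ge\lambda\log\frac{b}{e\Gamma A\lambda}-5\qquad\text{for all }b>0. \tag{3.2}$$

*Proof.* We may assume that $G$ is finite at the cost considered, and hence absolutely continuous up to that cost. By (1.2) and Lemma 3.1, for almost every $b$ in this range,
$$U-5-G(b)\le\Gamma S(U)\,G'(b)\qquad\text{for all }U\text{ with }S(U)<\infty. \tag{3.3}$$
For statement 1, take $U=u$ and integrate this linear differential inequality from $G(0)=0$.

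For statement 2, a supporting line of $\log\bar S$ at $u$ gives a number $\lambda>0$ such that $\bar S(U)\le\bar S(u)e^{(U-u)/\lambda}$ for all $U>0$. Taking $U=G(b)+5+\lambda$ in (3.3) yields
$$\frac{d}{db}\exp\Big(\frac{G(b)+5-u}{\lambda}\Big)\ge\frac1{e\Gamma\bar S(u)} .$$
At $b=e\Gamma\bar S(u)$, the exponential is thus at least one, which is the claim.

Finally, (3.2) is statement 2 with $\bar S(u)=A\lambda e^{u/\lambda}$. It is trivial when the logarithm is not positive. ∎

Up to constants, myopia therefore costs no more than restarting the best strategy from the prior for each additional nat.

### 3.2. Sharpness

We now show that this cost can occur, whatever the growth of $T$. Hiding valuable trials behind unattractive ones is in the spirit of the treasure hunt example of Chen et al. [4]. Here the valuable trials become cheap gradually, which gives a lower bound with no logarithmic loss.

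**Theorem 3.2 (Sharpness).** *Let $\tau:[0,\infty)\to[1,\infty)$ be nondecreasing with $\tau(u)\ge u$. There is a model with unit costs and four possible outcomes in which:*

1. *$T(u)\le400\,\tau(u)$ and $V(400\,\tau(u))\ge u$ for $u>0$;*
2. *$T(u)\ge\tau(u-3)/300$ for $u\ge3$;*
3. *for every myopic strategy with $\gamma=1$ and every integer $t$, the inequality $G(t)\ge u\ge1$ implies*
$$t\ge\frac13\int_0^{u-1}\tau(v)\,dv .$$

*Proof.* Let $\Theta$ be an infinite sequence of independent fair bits. For $j\ge0$, put the $k$th bit into block $j$ if
$$2^j\le\tau((k-1)\log2)<2^{j+1}.$$
Since $\tau(u)\ge u$, block $j$ has $m_j\le4\cdot2^j$ bits. For a block with bits $\omega_1,\dots,\omega_m$, where $m=m_j$, there are two kinds of queries.

- A *direct* query, for $m/2<i\le m$, returns $\omega_i$. Its price is $2^j$.
- A *keyed* query, for $1\le i\le m$ and $w\in\{0,1\}^{i-1}$, returns $\omega_i$ if $(\omega_1,\dots,\omega_{i-1})=w$, and returns "wrong key" otherwise. Its price is $1+100\cdot2^j/i^2$.

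A trial submits one query at unit cost. A query of price $c$ is answered with probability $1/c$, independently of everything else, and otherwise the outcome is an erasure. The expected gain of a trial is thus the entropy of the answer divided by the price. The blocks remain independent under every posterior.

Suppose that the first $\lfloor m/2\rfloor$ bits of block $j$ are still uniformly distributed. A key of length $i-1$ is then right with probability $p\le2^{-(i-1)/2}$. The answer has entropy at most $p\log(2e/p)\le2\sqrt p$. As $i^22^{-(i-1)/4}<22$ for all $i$, the gain of any keyed query in this block is at most
$$0.44\cdot2^{-j}<2^{-j}\log2. \tag{3.4}$$
The right side is the gain of a direct query for an unknown bit.

For statement 1, submit the keyed queries in order, using the bits already found as the key and repeating each query until it is answered. Reading block $j$ takes at most $m_j+100\cdot2^j\pi^2/6\le169\cdot2^j$ trials in expectation, for every $\theta$. Bit number $\lceil u/\log2\rceil$ lies in a block with $2^j\le\tau(u)$. All bits up to it are thus read without error at expected cost at most $338\,\tau(u)$.

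For statement 2, choose $k$ with $(k-1)\log2\le u-\log8<k\log2$, and let $j$ be the block of the $k$th bit. Then $2^j\ge\tau(u-3)/2$. Let $\nu$ be the prior conditioned on any value of the earlier blocks. By (3.4), $\rho(\nu)\le2^{-j}\log2$. A set of prior probability at most $e^{-u}$ has $\nu$-probability at most $2^{k-1}e^{-u}\le1/8$. If a strategy with budget $b$ satisfies Definition 3.1, then (1.3) and Lemma 2.2 give
$$\tfrac12\le\tfrac14+48\,b\,2^{-j}\log2 .$$
Hence $b\ge2^j/134$, as required.

For statement 3, note that by (3.4) the myopic strategy submits no keyed query in a block until all $\lceil m/2\rceil$ direct queries of that block have been answered. After $t$ trials, let $W_j$ be the total price of the answered queries in block $j$. Let $L_j\le m_j\log2$ be the Kullback–Leibler divergence of the posterior of that block from its prior.

If no keyed query has been used in the block, then $W_j\ge2^jL_j/\log2$. Otherwise $W_j\ge2^jm_j/2$. In both cases,
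$$W_j\ge\frac{2^jL_j}{2\log2}.$$
For a given total $L=\sum_jL_j$, the sum $\sum_j2^jL_j$ is smallest when the blocks are filled in order. In that order, the nat at position $v\ge1$ has weight at least $\tau(v-1)/2$. Consequently,
$$\sum_jW_j\ge\frac1{4\log2}\int_0^{(L-1)_+}\tau(v)\,dv .$$
Each trial contributes one unit to $\sum_jW_j$ in expectation, so the left side has mean $t$. The right side is convex in $L$, and $\mathrm EL=G(t)$. Jensen's inequality and $4\log2<3$ finish the proof. ∎

**Remark 3.2.** If $\int_0^u\tau$ is log-concave, the two theorems match. The myopic cost of $u$ nats in this model then lies between absolute multiples of $\int_0^{u-1}\tau$ and $\int_0^{u+5}\tau$. For example, $\tau(u)=1+u$ gives a model in which $V(t)$ grows linearly while $G(t)$ has order $\sqrt t$.

### 3.3. Other decision problems

The myopic data can also replace an experiment that was designed for a different purpose. For $B>0$ with $G(B)<\infty$, put
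$$\Delta(B)=\frac{G(B)-G(B/2)}{B/2}.$$

**Theorem 3.3 (Simulation).** *Let $Z$ be the record of any strategy with budget $b$. From $D_B$ and independent random numbers, one can generate $Z'$ such that the laws of $(\Theta,Z')$ and $(\Theta,Z)$ have squared Hellinger distance at most*
$$\eta=24\,\kappa\,b\,\Delta(B)/\gamma .$$
*Consequently, for every loss with values in $[0,1]$ and every decision rule based on $Z$ with Bayes risk $R$, some rule based on $D_B$ has Bayes risk at most $(\sqrt R+\sqrt\eta)^2$.*

*Proof.* By (1.2), there is an $s\in[B/2,B]$ with $g(s)\le\Delta(B)$. The record $D_s$ is a function of $D_B$. Draw a parameter value from $\nu=\mu_{D_s}$, and simulate the given strategy under this value to obtain $Z'$.

Take $Z$ to be independent of $D_s$ given $\Theta$. Given $D_s$, the records $Z$ and $Z'$ have the same law. The conditional law of $\Theta$ is $\nu_Z$ given $Z$, and it is $\nu$ given $Z'$. The squared distance between the two conditional joint laws is therefore $\mathrm E[h^2(\nu_Z,\nu)\mid D_s]$. By Lemma 2.2, this is at most $24\kappa\rho(\nu)b$. Average over $D_s$, using the convexity of $h^2$ and (1.2). The risk bound follows from (1.3). ∎

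## 4. Optimal rates in finite-dimensional models

In this section, the parameter space is a separable metric space with distance $d$. We assume that there are positive constants $n,\alpha,M$ such that:

- **F1.** Every closed ball of radius $\delta$ has prior probability at most $M\delta^n$.
- **F2.** For $\delta\le1$, the space can be partitioned into at most $M\delta^{-n}$ Borel sets of diameter at most $\delta$.
- **F3.** If $\nu$ is carried by a set of diameter at most $\delta$, then $\rho(\nu)\le M\delta^\alpha$.
- **F4.** For each $b>0$, some strategy with budget $b$ has an estimator $\hat\Theta$ such that $\mathsf P\{d(\hat\Theta,\theta)\le Mb^{-1/\alpha}\mid\Theta=\theta\}\ge2/3$ for all $\theta$.

**Remark 4.1.** Conditions F1 and F2 hold for any bounded prior density on a bounded subset of $\mathbb R^n$. Condition F3 holds if
$$D_{\mathrm{KL}}\big(p_x(\cdot\mid\theta)\,\Vert\,p_x(\cdot\mid\theta')\big)\le Mc(x,\theta)\,d(\theta,\theta')^\alpha .$$
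It is the information bound that limits the rate of estimation to $b^{-1/\alpha}$. Condition F4 says that some strategy, however elaborate, attains this rate. Regular models have $\alpha=2$, but no differentiability is assumed here.

**Lemma 4.1.** *Suppose that F2 and F3 hold. For any prior, any strategy of mean cost at most $b$ satisfies*
$$\mathrm I(\Theta;Z)\le\frac n\alpha\log(1+b)+\log M+M .$$

*Proof.* Put $\delta=(1+b)^{-1/\alpha}$, and let $K$ be the cell of the partition in F2 that contains $\Theta$. Given $K$, every posterior is carried by that cell. By F3, the conditional gain of each trial is at most $M\delta^\alpha$ times its conditional expected cost. The chain rule and Theorem A.3 give $\mathrm I(\Theta;Z\mid K)\le M\delta^\alpha b\le M$. Now use $\mathrm I(\Theta;Z)\le\mathrm H(K)+\mathrm I(\Theta;Z\mid K)$. ∎

**Theorem 4.1 (Rate optimality).** *Suppose that F1–F4 hold. There is a constant $C$, depending only on $n,\alpha,M,\kappa,\gamma$, such that every myopic strategy satisfies the following for all $B>0$.*

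1. *Its information is within a constant of the optimum:*
$$\frac n\alpha\log(1+B)-C\le G(B)\le V(B)\le\frac n\alpha\log(1+B)+C .$$
2. *It simulates every strategy with budget $b$, in the sense of Theorem 3.3, with $\eta\le Cb/B$.*
3. *A draw $\Theta'$ from the posterior given $D_B$ satisfies*
$$\mathsf P\{d(\Theta',\Theta)>zB^{-1/\alpha}\}\le Cz^{-\alpha}\qquad\text{for all }z>0 .$$

*Proof.* Put $\lambda=n/\alpha$. By F1, the ball of radius $Mb^{-1/\alpha}$ around the estimate in F4 has prior probability at most $M^{n+1}b^{-\lambda}$. Hence $T(u)\le M^{(n+1)/\lambda}e^{u/\lambda}$. Statement 1 follows from (3.2), the inequality $G\ge0$, and Lemma 4.1. It implies $\Delta(B)\le C/B$, which gives statement 2.

For statement 3, choose $s\le B$ with $g(s)\le C/B$. Put $\nu=\mu_{D_s}$, and let $\Theta''$ be a further draw from $\nu$. Fix $b>0$ and put $\delta=Mb^{-1/\alpha}$. Let $Q_\theta$ be the law under $\theta$ of the record of the strategy in F4, and let $Q_\nu=\int Q_\theta\,d\nu$.

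If $d(\theta,\theta'')>2\delta$, the event $\{d(\hat\Theta,\theta)\le\delta\}$ has probability at least $2/3$ under $Q_\theta$ and at most $1/3$ under $Q_{\theta''}$. So $h^2(Q_\theta,Q_{\theta''})\ge1/9$. The triangle inequality gives
$$\mathsf P\{d(\Theta,\Theta'')>2\delta\mid D_s\}\le36\int h^2(Q_\theta,Q_\nu)\,d\nu .$$
The integral is the squared Hellinger distance between the joint law of parameter and record and the product of its marginals. It therefore equals the left side in Lemma 2.2. Hence $\mathsf P\{d(\Theta,\Theta'')>2\delta\}\le Cb/B$.

Given $D_B$, the variables $\Theta,\Theta',\Theta''$ are independent, and the first two have the same law. Thus $(\Theta',\Theta'')$ has the same law as $(\Theta,\Theta'')$, and $\mathsf P\{d(\Theta,\Theta')>4\delta\}\le2Cb/B$. Take $b=(4M/z)^\alpha B$. ∎

**Remark 4.2.** No strategy improves on the rate in statement 3. Take $K$ and $\delta$ as in Lemma 4.1. If $\Theta$ and $Z$ were independent given $K$, an estimator would fall within $\varepsilon\delta$ of $\Theta$ with probability at most $M^2\varepsilon^n$. As $\mathrm I(\Theta;Z\mid K)\le M$, Fano's inequality bounds the true probability by $(M+\log2)/\log(M^{-2}\varepsilon^{-n})$ for small $\varepsilon$.

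**Remark 4.3.** The gap in statement 1 need not tend to zero. In Theorem 3.2, take $\tau(u)=\lambda e^{u/\lambda}$ with $\lambda$ a power of two. Each nonempty block then has $\lambda$ bits. Let two sequences be at distance $2^{-j}$ if they first differ in block $j$. Then F1–F4 hold with $n=\lambda$ and $\alpha=1$, while Theorem 3.2 gives
$$\liminf_{t\to\infty}\,[V(t)-G(t)]\ge\lambda\log(\lambda/1200)-1 .$$

## 5. Exact optimality in smooth models

Write $l_x(y,\theta)=\log p_x(y\mid\theta)$, and let $\mathrm E_\theta$ denote expectation given $\Theta=\theta$. In this section, we assume that:

- **R1.** The parameter space is a bounded, open, convex subset of $\mathbb R^n$. The prior has a bounded density $p$ that is continuous almost everywhere.
- **R2.** The likelihoods are positive and twice continuously differentiable in $\theta$. For all $x,\theta,\theta'$,
$$\mathrm E_\theta|\nabla l_x(Y_x,\theta)|^4\le M,\qquad\mathrm E_\theta|\nabla^2l_x(Y_x,\theta')|^2\le M .$$
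The expected costs lie in $[1/M,M]$ and are $M$-Lipschitz in $\theta$.
- **R3.** Within some set of prior probability one, any two distinct parameter values give different laws of $Y_x$ for some $x$.
- **R4.** Let $J_x(\theta)$ be the Fisher information matrix. Let $B^*(\theta)$ maximize the determinant over the closed convex hull of $\{J_x(\theta)/c(x,\theta):x\in\mathsf X\}$, and put $F(\theta)=\det B^*(\theta)$. Then $\mathrm E\log F(\Theta)>-\infty$.

We will show that both $V$ and the exactly myopic $G$ are asymptotic to
$$\Lambda(b)=\frac n2\log\frac b{2\pi e}+\mathrm H(\Theta)+\frac12\,\mathrm E\log F(\Theta),$$
with an additive error that tends to zero.

**Remark 5.1.** The matrix $B^*$ is the D-optimal matrix of Kujala [19]. Unlike there, the scores may be unbounded. Condition R4 allows singular points, and it is exactly what makes $\Lambda$ finite. For a single placement, $\Lambda$ is the expansion of Clarke and Barron [5].

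Below, $C$ denotes constants that depend only on the model. Write $p_\theta=p_x(\cdot\mid\theta)$. By R2, the functions $\nabla p_\theta$, $\nabla^2p_\theta$ and $\nabla(p_\theta\nabla l_x\nabla l_x^T)$ are bounded in $L^1(dy)$, uniformly in $x$ and $\theta$. Integrating along segments gives
$$\|p_\theta-p_{\theta'}\|_1\le C|\theta-\theta'|,\qquad\|p_\theta-p_{\theta'}-(\theta-\theta')^T\nabla p_{\theta'}\|_1\le C|\theta-\theta'|^2. \tag{5.1}$$
It also shows that the $J_x$ are uniformly bounded and uniformly Lipschitz. Hence $F$ is bounded and continuous.

By (5.1), the scores have mean zero. A Taylor expansion of $l_x$ then gives $D_{\mathrm{KL}}(p_\theta\Vert p_{\theta'})\le C|\theta-\theta'|^2$. Thus Lemma 4.1 applies with $\alpha=2$.

### 5.1. The bound for all strategies

The following argument localizes the entropic Cramér–Rao inequality of Efroimovich [9].

**Lemma 5.1.** *Suppose that R1, R2 and R4 hold. Then $V(b)\le\Lambda(b)+o(1)$ as $b\to\infty$.*

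*Proof.* If $F(\theta)>0$, the first-order condition for maximizing $\log\det$ is the Kiefer–Wolfowitz inequality [17],
$$\operatorname{tr}\big(B^*(\theta)^{-1}J_x(\theta)\big)\le n\,c(x,\theta)\qquad\text{for all }x.$$
Fix a small $\varepsilon>0$. For $\mu$-almost every $\theta_0$, every sufficiently small ball around $\theta_0$ has the following properties. The density $p$ is at least $1-\varepsilon$ times its supremum on the ball, and for all $\theta$ in the ball and all $x$,
$$|\log F(\theta)-\log F(\theta_0)|\le\varepsilon,\qquad\operatorname{tr}\big(B^*(\theta_0)^{-1}J_x(\theta)\big)\le ne^\varepsilon c(x,\theta). \tag{5.2}$$
By Vitali's covering theorem, finitely many disjoint such balls, with centers $\theta_1,\dots,\theta_m$, have total prior probability at least $1-\varepsilon$. Fitting a smooth bump under $p$ in each ball, we obtain a mixture
$$p=\sum_{k=0}^mw_kp_k,\qquad0<w_0\le3\varepsilon,$$
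where, for $k\ge1$, the function $\sqrt{p_k}$ is smooth and supported in the $k$th ball. Let $K$ be the mixture label.

Consider a strategy of mean cost at most $b$, and let $a_k$ be its mean cost given $K=k$. By Theorem A.3, we may assume that its number of trials is bounded.

Given $K=k\ge1$, the score of the posterior is
$$\nabla\log p_k(\theta)+\sum_t\nabla l_{X_t}(Y_{X_t},\theta).$$
Given $\Theta=\theta$, the terms of the sum are martingale differences. The expected Fisher information matrix of the posterior density is therefore that of $p_k$ plus $\mathrm E[\sum_tJ_{X_t}(\Theta)\mid K=k]$. Apply Theorem A.2 with $B=B^*(\theta_k)$, followed by Jensen's inequality and (5.2). This gives
$$\mathrm H(\Theta\mid Z,K=k)\ge-\frac n2\log\frac{e^\varepsilon a_k+C_\varepsilon}{2\pi e}-\frac12\log F(\theta_k),$$
where $C_\varepsilon\ge1$ does not depend on the strategy.

For $k=0$, we have $p_0\le C/w_0$. Lemma 4.1 gives
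$$\mathrm H(\Theta\mid Z,K=0)\ge\log w_0-C-\frac n2\log\frac{e^\varepsilon a_0+C_\varepsilon}{2\pi e}.$$
Conditioning reduces entropy, and $\sum_kw_ka_k\le b$. Another use of Jensen's inequality yields
$$\mathrm I(\Theta;Z)\le\mathrm H(\Theta)+\frac n2\log\frac{e^\varepsilon b+C_\varepsilon}{2\pi e}+\frac12\sum_{k\ge1}w_k\log F(\theta_k)+w_0(C-\log w_0).$$
By (5.2) and the integrability of $\log F(\Theta)$, the sum tends to $\mathrm E\log F(\Theta)$ as $\varepsilon\to0$. Subtract $\Lambda(b)$, let $b\to\infty$, and then let $\varepsilon\to0$. ∎

### 5.2. Attainment by the myopic strategy

We need a version of Lemma 3.1 with the exact constant. Asymptotic normality of the posterior is not needed, because the normal law has the largest entropy for a given covariance.

**Lemma 5.2.** *Suppose that R1 and R2 hold. Let $\nu$ have covariance $\Sigma$ and be carried by a set of diameter at most $\delta\in(0,1]$ that contains $\theta_0$. Then, for all $x$,*
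$$\mathrm I_\nu(x)\ge\tfrac12\operatorname{tr}\big(\Sigma J_x(\theta_0)\big)-C\sqrt\delta\,\operatorname{tr}\Sigma .$$

*Proof.* Let $\bar\theta$ be the mean of $\nu$, and put $J=J_x(\bar\theta)$. Let $\sigma(y)$ equal the score $\nabla l_x(y,\bar\theta)$ when its norm is at most $\delta^{-1/4}$, and zero otherwise. Put $f(\theta,y)=(\theta-\bar\theta)^T\sigma(y)$, so that $|f|\le\delta^{3/4}$. Let $P$ be the joint law of $(\Theta,Y_x)$ under $\nu$, and let $Q$ be the product of its marginals.

The fourth moment bound gives $\int\sigma\,\nabla p_{\bar\theta}^T\,dy=J+O(\sqrt\delta)$. Since $\theta-\bar\theta$ has mean zero, the second inequality in (5.1) yields
$$\int f\,dP=\iint(\theta-\bar\theta)^T\sigma\,(p_\theta-p_{\bar\theta})\,dy\,d\nu\ge\operatorname{tr}(\Sigma J)-C\sqrt\delta\operatorname{tr}\Sigma .$$
Also $\int f\,dQ=0$, and the first inequality in (5.1) yields
$$\int f^2\,dQ\le\operatorname{tr}(\Sigma J)+C\sqrt\delta\operatorname{tr}\Sigma .$$
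Now use $e^f-1\le f+\frac12(1+\delta^{3/4})f^2$ in Theorem A.1. This proves the claim with $J$ in place of $J_x(\theta_0)$, and these matrices differ by $O(\delta)$. ∎

**Lemma 5.3.** *Suppose that R1, R2 and R4 hold, and let $0<\varepsilon<1$. There is a countably valued function $K$ of $\Theta$, with $\mathrm H(K)<\infty$, for which the following holds. If a record $D$ satisfies $\mathrm E\rho(\mu_D)\le\bar\rho$, where $0<\bar\rho<\infty$, then*
$$\mathrm I(\Theta;D)\ge\Lambda\Big(\frac n{2\bar\rho}\Big)-C\varepsilon-C\,\mathrm H(K\mid D).$$
*The constant $C$ does not depend on $\varepsilon$.*

*Proof.* Split the set $\{F>0\}$ into the levels
$$e^{-(j+1)\varepsilon}<F/\sup F\le e^{-j\varepsilon},\qquad j\ge0 .$$
Split level $j$ by a grid of cubes of side $\zeta e^{-2j\varepsilon}$, where $\zeta>0$ is small. Let $K$ be the cell that contains $\Theta$.

By R4, the level of $\Theta$ has finite mean, and hence finite entropy. The logarithm of the number of cells in level $j$ grows at most linearly in $j$. So $\mathrm H(K)<\infty$.

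Choose a point $\theta_A$ in each cell $A$, and let $\delta_A$ be the diameter of its cube. Then $\sqrt{\delta_A}\le C\sqrt\zeta\,F(\theta_A)$. The smallest eigenvalue of $B^*(\theta_A)$ is at least $F(\theta_A)/C$, since all its eigenvalues are bounded above.

Let $\nu$ have a density, and suppose that $w=\nu(A)>0$. Let $\nu^A$ be $\nu$ conditioned on $A$, with covariance $\Sigma$. A linear functional has the same supremum over a set as over its closed convex hull. If $\zeta$ is small enough, Lemma 5.2 therefore gives, for all cells,
$$\begin{aligned}
\sup_x\frac{\mathrm I_{\nu^A}(x)}{c(x,\theta_A)}
&\ge\frac{e^{-\varepsilon}}2\operatorname{tr}\big(\Sigma B^*(\theta_A)\big)\\
&\ge\frac{ne^{-\varepsilon}}2\big(F(\theta_A)\det\Sigma\big)^{1/n}
\ge\frac{ne^{-\varepsilon}}{4\pi e}F(\theta_A)^{1/n}e^{2\mathrm H(\nu^A)/n}.
\end{aligned}$$
The last two steps use the arithmetic–geometric mean inequality and the bound $\mathrm H(\nu^A)\le\frac12\log\det(2\pi e\Sigma)$ from [6].

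By the chain rule, $\mathrm I_\nu(x)\ge w\,\mathrm I_{\nu^A}(x)$. For small $\zeta$, we also have
$$\frac{c_\nu(x)}{c(x,\theta_A)}\le1+M^2\delta_A+M^2(1-w)\le e^\varepsilon w^{-M^2}.$$
Combining these bounds and taking logarithms gives
$$\mathrm H(\nu^A)\le\frac n2\log\frac{4\pi e\rho(\nu)}n-\frac12\log F(\theta_A)+n\varepsilon+\frac n2(1+M^2)\log\frac1w .$$
Let $\mathrm H_\nu(K)$ be the entropy of $K$ under $\nu$, and suppose that it is finite. Then $\mathrm H(\nu)=\mathrm H_\nu(K)+\sum_A\nu(A)\mathrm H(\nu^A)$. Since $\log F$ varies by at most $\varepsilon$ on each cell,
$$\mathrm H(\nu)\le\frac n2\log\frac{4\pi e\rho(\nu)}n-\frac12\int\log F\,d\nu+C\varepsilon+C\,\mathrm H_\nu(K).$$
This applies almost surely to $\nu=\mu_D$. Take expectations, apply Jensen's inequality to the first term, and subtract the result from $\mathrm H(\Theta)$. ∎

**Lemma 5.4.** *Suppose that R1–R3 hold. If $K$ is a countably valued function of $\Theta$ with $\mathrm H(K)<\infty$, then $\mathrm H(K\mid D_b)\to0$ for every myopic strategy.*

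*Proof.* Lemma 4.1 gives $G(b)=O(\log b)$, so $\liminf_{s\to\infty}g(s)=0$. Let $D_\infty$ be the entire myopic record, and let $Y_x$ be the outcome of a separate trial. Conditional independence gives, for all $s$,
$$\mathrm I(\Theta;Y_x\mid D_\infty)\le\mathrm I(\Theta;Y_x\mid D_s)\le Mg(s)/\gamma .$$
The left side is therefore zero. For each $x$, almost surely, the law of $Y_x$ is the same for almost all $\theta$ under the posterior given $D_\infty$.

By (5.1), the set of pairs $(\theta,\theta')$ distinguished by a given placement is open. Countably many placements thus distinguish all pairs that can be distinguished at all. By R3, the posterior given $D_\infty$ is almost surely a point mass. Hence $\mathrm H(K\mid D_\infty)=0$, and Theorem A.3 gives the claim. ∎

**Theorem 5.1 (Exact optimality).** *Suppose that R1–R4 hold. As $b\to\infty$, every myopic strategy satisfies*
$$\Lambda(\gamma b)-o(1)\le G(b)\le V(b)\le\Lambda(b)+o(1).$$
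*In particular, for $\gamma=1$,*
$$V(b)-G(b)\to0 .$$

*Proof.* The upper bound is Lemma 5.1. For the lower bound, fix $\eta>0$. By (1.2) and Lemmas 5.3 and 5.4, there is a $b^*$ such that, for almost every $b\ge b^*$, we have $g(b)>0$ and
$$G(b)\ge\Lambda\Big(\frac{\gamma n}{2g(b)}\Big)-\eta .$$
Put $y(b)=\exp\{\frac2n(G(b)-\Lambda(1)+\eta)\}$. The inequality reads $y(b)\ge\gamma n/(2g(b))$, and so
$$y'(b)=\frac2n\,g(b)\,y(b)\ge\gamma .$$
Thus $y(b)\ge\gamma(b-b^*)$, which means that $G(b)\ge\Lambda(\gamma(b-b^*))-\eta$. As $\eta$ was arbitrary, the statement follows. ∎

The expected posterior entropy equals $\mathrm H(\Theta)$ minus the information gained. Theorem 5.1 therefore gives conditions under which the myopic posterior entropy is asymptotically optimal in expectation among all strategies, for unit costs and for random costs. This answers the question at the end of [19]. The competing strategy may know the budget in advance and may stop adaptively.

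## 6. Examples

The first two examples lie outside the smooth theory, because the Fisher information per unit cost is unbounded. In each, a simple auxiliary strategy verifies F4, and Theorem 4.1 transfers its rate to the myopic strategy.

**Example 6.1 (Psychometric function with a cusp).** Let $\Theta$ be uniform on $[0,1]$, and let $0<\beta<1$. A trial at $x\in[0,1]$ has unit cost and a binary outcome with
$$\mathsf P\{Y_x=1\mid\theta\}=\tfrac12+\tfrac14\operatorname{sgn}(x-\theta)\,|x-\theta|^\beta .$$
This probability lies in $[1/4,3/4]$ and is $\beta$-Hölder in $\theta$. By Remark 4.1, F1–F3 hold with $n=1$ and $\alpha=2\beta$.

To verify F4, use stages $i=0,\dots,k-1$. Stage $i$ starts with an interval of length $\delta_i=(3/4)^i$ and makes $\lceil A(k-i)\delta_i^{-2\beta}\rceil$ trials at its midpoint. The majority outcome indicates the side on which $\theta$ lies, and the outer quarter on the other side is discarded.

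The true value can be lost at this stage only if it is at least $\delta_i/4$ from the midpoint. The bias is then at least $\delta_i^\beta/16$. For a large constant $A$, Hoeffding's inequality bounds the probability of a loss by $4^{-(k-i)}$. These probabilities sum to at most $1/3$, and the total cost is $O(\delta_k^{-2\beta})$.

After $t$ trials, the myopic posterior thus contracts at the rate $t^{-1/(2\beta)}$. This is the minimax exponent known from active learning (Castro and Nowak [2]).

**Example 6.2 (Quantum phase estimation).** Let $\Theta$ be uniform on the circle $\mathbb R/2\pi\mathbb Z$. A placement consists of an integer evolution time $m\ge1$ and a control phase $\varphi$. Its cost is $m$, and
$$\mathsf P\{Y_{m,\varphi}=1\mid\theta\}=\tfrac12\big(1+\cos(m\theta+\varphi)\big).$$
On a set of diameter $\delta$, this probability ranges within an interval of length $m\delta/2$. Generate $Y$ by comparing the probability with an independent uniform variable $U$. Given $U$, the outcome depends on $\Theta$ only if $U$ falls in that interval. Hence
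$$\mathrm I(\Theta;Y)\le\mathrm I(\Theta;Y\mid U)\le\tfrac12m\delta\log2,$$
and F1–F3 hold with $n=\alpha=1$.

Condition F4 follows from the scheme of Higgins et al. [14]. For $i=0,\dots,k$, make $A(k-i+1)$ trials with $m=2^i$ at each of $\varphi=0$ and $\varphi=-\pi/2$. For a large integer $A$, this determines $2^i\theta$ modulo $2\pi$ to within $\pi/4$, except with probability $4^{-(k-i+1)}$. By induction on $i$, two values consistent with stages $0,\dots,i$ differ by at most $2^{-i}\pi/2$. The total cost is $O(2^k)$.

Maximizing the information gain per unit time therefore gives an error of order $1/B$ in probability within total time $B$. This is the Heisenberg rate. Rules based on the rate of gain were studied numerically by de Neeve et al. [8]. We know of no earlier proof of this rate for the information rule.

**Example 6.3 (Smooth models).** In the logistic psychometric model of [19], with unit costs and a uniform prior, R1–R4 hold with $F=1/4$. After $t$ trials, the exactly myopic strategy and the optimal $t$-step strategy both have expected posterior entropy
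$$\tfrac12\log(8\pi e/t)+o(1).$$
Condition R2 also holds for unit-cost nonlinear regression with standard Gaussian noise, if the first two parameter derivatives of the regression function are uniformly bounded. The scores are unbounded in that case.

## 7. Discussion

The value of planning depends on how quickly information becomes more expensive. In the worst case, myopia replaces the optimal cost $T$ by its integral. When $T$ is a power, this adds one to the exponent, and planning can change the rate of learning. When $T$ is exponential, as under F1–F4, planning saves at most a constant factor in cost, even for a goal other than information. Under R1–R4, it saves only a vanishing fraction of the cost of information.

Maximizing the one-step rate only to within a factor $\gamma$ inflates the cost bounds by $1/\gamma$. This matters in practice, where the expected gain is computed numerically.

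The guarantees assume a correctly specified model and are averages over the prior. They thus complement the almost sure results of [19]. With varying costs, $G$ and $V$ constrain the mean cost. The contraction in Theorem 4.1 holds in probability, and we make no claim about mean squared error, which can be dominated by light secondary modes. The rate at which $V(b)-G(b)$ tends to zero in smooth models remains open.

## Appendix: Auxiliary theorems

**Theorem A.1 (Variational bound).** *For probability measures $P,Q$ and a bounded measurable function $f$,*
$$D_{\mathrm{KL}}(P\Vert Q)\ge\int f\,dP-\int(e^f-1)\,dQ .$$

*Proof.* Apply $\log z\le z-1$ in the Donsker–Varadhan formula; see [13]. ∎

**Theorem A.2 (Stam's inequality).** *Let $f$ be a probability density on $\mathbb R^n$ such that $\sqrt f$ is continuously differentiable with compact support. Put $J(f)=4\int\nabla\sqrt f\,(\nabla\sqrt f)^T$. For every positive definite matrix $B$,*
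$$\mathrm H(f)\ge-\frac n2\log\frac{\operatorname{tr}(B^{-1}J(f))}{2\pi en}-\frac12\log\det B .$$

*Proof.* For the identity matrix, see [25] and [1]. The general case follows by the change of variable $\theta\mapsto B^{1/2}\theta$. ∎

**Theorem A.3 (Continuity of information).** *If the $\sigma$-algebras $\mathcal F_t$ increase to $\mathcal F_\infty$, then $\mathrm I(W;\mathcal F_t)\uparrow\mathrm I(W;\mathcal F_\infty)$ for every random variable $W$. In particular, $\mathrm H(K\mid\mathcal F_t)\downarrow\mathrm H(K\mid\mathcal F_\infty)$ if $K$ is countably valued and $\mathrm H(K)<\infty$.*

*Proof.* See [13]. ∎
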